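\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thmsub}[equation]{Theorem}
\newtheorem{lemsub}[equation]{Lemma}
\newtheorem{propsub}[equation]{Proposition}
\newtheorem{corsub}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{defnsub}[equation]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Qisg}{Qisg}
\DeclareMathOperator{\ad}{ad}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
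\newcommand{\BX}{\mathbb{X}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\gC}{\mathfrak{C}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\gJ}{\mathfrak{J}}
\newcommand{\gL}{\mathfrak{L}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\gT}{\mathfrak{T}}
\newcommand{\gY}{\mathfrak{Y}}
\newcommand{\gZ}{\mathfrak{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Bcris}{B^+_{\mathrm{cris}}}
\newcommand{\ip}{[\tfrac1p]}
\newcommand{\riso}{\xrightarrow{\sim}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\wh}{\widehat}

\title[The almost product structure along central leaves]{On the almost product structure along central leaves of Hodge-type Shimura varieties}
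\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
W.~Kim showed that the closed Newton stratum in a formal neighbourhood of a Kisin--Pappas integral model is, up to perfection, the product of a smooth central leaf and an isogeny leaf. We determine how far this product structure reaches. On completed perfections it extends to the union of all Newton strata that retain the break points of the given Newton point, and it extends to no larger closed subset. On the whole formal neighbourhood, in mixed characteristic, it survives at each finite level after a finite flat cover. These results, and Kim's theorem, are proved for every prime $p$ and every compact open level at $p$.
\end{abstract}
\keywords{Shimura varieties of Hodge type, central leaves, Newton strata}
\subjclass[2020]{14L05, 14G35}
\maketitle
\tableofcontents

\section{Introduction}
Let $x$ be a mod~$p$ point of a Siegel modular variety. Oort \cite{Oort} attached to $x$ two subvarieties of its Newton stratum: the \emph{central leaf}, on which the $p$-divisible group keeps its geometric isomorphism class, and the \emph{isogeny leaf}. He proved that the central leaf is smooth, and that up to finite covers each component of the stratum is a product of leaves of the two kinds. This ``almost product structure'' was carried over to PEL Shimura varieties by Mantovan \cite{Man04,Man05}, and to Hodge-type deformation spaces at hyperspecial level by Hamacher \cite{Ham}.

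W.~Kim \cite[Theorem~1.1]{Kim} treated the parahoric models of Kisin and Pappas \cite{KP}, for which $p>2$, the group $G$ splits over a tame extension of $\Q_p$, and $p\nmid|\pi_1(G^{\mathrm{der}})|$. He showed that the central leaf is smooth of dimension $\langle2\rho,\nu\rangle$, and that in the formal neighbourhood of $x$ the closed Newton stratum is, after perfection, the product of the two leaves.

Each of these decompositions concerns one Newton stratum. Since the Shimura variety looks the same all along a central leaf, one may hope that the leaf splits off from the \emph{entire} formal neighbourhood. We show that this is false in general, find the exact locus where it is true, and prove a finite-level form of it everywhere.

Let us fix the setting. Let $p$ be any prime and $k:=\overline{\mathbb F}_p$. Let $(G,\{h\})$ be a Shimura datum embedded in the Siegel datum of a symplectic space $V$, and let $\breve E$ be the completed maximal unramified extension of a $p$-adic completion of the reflex field. Let $\KK=\KK_p\KK^p$, where $\KK_p\subset G(\Q_p)$ is \emph{any} compact open subgroup and $\KK^p$ is sufficiently small. Choose \emph{any} $\KK$-stable lattice $\Lambda\subset V$ on which the symplectic form is integral. It defines a moduli scheme $\sS'$ over $\cO_{\breve E}$ of polarised abelian schemes with prime-to-$p$ level structure. We let $\sS$ be the normalisation of $\sS'$ in $\Sh_\KK\otimes\breve E$. The Hodge-type models of \cite{KP,PR,DHKZ0} are of this form. Write $X$ for the $p$-divisible group of the abelian scheme over $\sS$, and $\bar\sS$ for the reduction of $\sS$ modulo~$p$.

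Fix $x\in\sS(k)$, and put
\[
\BX:=X_x,\qquad R:=\wh\cO_{\sS,x},\qquad \gD:=\Spec R,\qquad \bar\gD:=\Spec R/p.
\]
Every point $y$ of $\bar\gD$ has a dominant Newton cocharacter $\nu_y$. We set $\nu:=\nu_x$ and $d:=\langle2\rho,\nu\rangle$, where $2\rho$ is the sum of the positive roots. Let $\sC\subset\bar\sS$ be the connected component through $x$ of the reduced locus where $X$ is geometrically isomorphic to $\BX$, and let $\gC:=\Spec\wh\cO_{\sC,x}$. Let $\gJ\subset\gN\subset\bar\gD$ be the isogeny leaf and the closed Newton stratum. A superscript $\pf$ denotes perfection, and a superscript $\flat$ denotes the formal completion of the perfection.

\begin{defn*}
The \emph{break locus} $\gZ\subset\bar\gD$ is the set of $y$ such that
\[
\langle\omega_\alpha,\nu_y\rangle=\langle\omega_\alpha,\nu\rangle\quad\text{and}\quad\langle\alpha,\nu_y\rangle>0
\]
for every simple root $\alpha$ with $\langle\alpha,\nu\rangle>0$. Here $\omega_\alpha$ is the fundamental weight attached to $\alpha$.

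A closed subset $\gY\subset\bar\gD$ has an \emph{almost product structure} if there are a closed subset $\gT\subset\gY$ and a retraction $r:\gY^\pf\to\gT^\pf$ with $r^{-1}(x)=\gC$, such that $X\cong r^*X$ over $\gY^\pf$, and $\gY^\flat\cong\gC^\flat\times\gT^\flat$ over $\gT^\flat$.
\end{defn*}

In terms of polygons, $y\in\gZ$ means that every break point of $\nu$ is a break point of $\nu_y$. The set $\gZ$ is a closed union of Newton strata containing $\gN$.

\begin{thm}\label{thm:main}
For all $p$, $\KK_p$, $\Lambda$ and $x$ as above, the following hold.
\begin{enumerate}
\item (Corollary~\ref{cor:smooth}) The central leaf $\sC$ is smooth of dimension $d$.
\item (Theorems~\ref{thm:product} and~\ref{thm:Newton}) The break locus has an almost product structure. It is given by a canonical closed subset $\gL\subset\gZ$ and a canonical isomorphism
\[
\pi_\infty:\gC^\flat\times\gL^\flat\riso\gZ^\flat.
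\]
We have $\gL\cap\gN=\gJ$, and over $\gN$ the map $\pi_\infty$ is the completion of an isomorphism $(\gC\mathbin{\wh\times}\gJ)^\pf\riso\gN^\pf$.
\item (Theorem~\ref{thm:max}) Every closed subset of $\bar\gD$ with an almost product structure is contained in $\gZ$.
\item (Theorem~\ref{thm:finite}) Let $f_1,\dots,f_d\in R$ restrict to a system of parameters of $\gC$, and let $\gT:=\Spec R/(f_1,\dots,f_d)$. For every $n$, the inclusion $\gT\subset\gD$ extends to a finite flat surjection
\[
\pi_n:\Spec\cO(\gT)[[v_1,\dots,v_d]]\to\gD
\]
such that $\pi_n^*X[p^n]$, and the preimages of all Newton strata and central leaves, are pulled back from $\gT$.
\end{enumerate}
\end{thm}

For example, take principally polarised abelian varieties of dimension $6$, and let $\BX$ have slopes $\frac13$ and $\frac23$. Then $\gZ$ is the union of $\gN$ and the stratum with slopes $0,\frac25,\frac35,1$, which is non-empty by \cite{Oort01}. For principally polarised abelian varieties of any dimension, $\gZ=\bar\gD$ only if $x$ is ordinary or supersingular. At all other points, Theorem~\ref{thm:max} shows that $X[p^n]$ cannot be replaced by $X$ in (4).

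For Kisin--Pappas models, part (1) and the last isomorphism in (2) are Kim's theorem. That theorem was globalised in \cite{HK}, and the leaves of abelian-type models were studied in \cite{SYZ}. The Igusa stacks of \cite{DHKZ1,DHKZ2} now give a product formula for each Newton stratum at parahoric level without Kim's restrictions. For these two assertions, therefore, our contribution is that the level and the lattice are arbitrary. The formal structure of the leaf itself is described in \cite{DvH} at hyperspecial level, and foliations of a single Newton stratum for local shtukas are constructed in \cite{HV,Tak}.

The main results are (2) and (3). To our knowledge they are new even for Siegel modular varieties, although (2) follows from Serre--Tate theory when all the break points come from the \'etale and multiplicative parts of $\BX$. The closest precedent for (4) is Mantovan's construction, for smooth PEL models, of approximate product maps in mixed characteristic \cite{Man04,Man05}.

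One point is left open. The projection from $\gZ$ to $\gL$ exists before completion, but outside $\gN$ we construct the projection to $\gC$ only after completion. We do not know whether $\gZ^\pf$ is isomorphic to $(\gC\mathbin{\wh\times}\gL)^\pf$ over $\gL^\pf$.

We turn to the proof. Following Caraiani--Scholze \cite{CS} and Kim, we move points by a formal group $Q$ of unipotent tensor-preserving self quasi-isogenies of $\BX$. Kim obtains its action from the Kisin--Pappas deformation theory, and this is where his hypotheses are needed. We use the period map and the normality of $R$ instead.

\begin{prop}[Theorem~\ref{thm:action}]
The action of $Q$ on the deformation space of $\BX$ lifts uniquely to an action on $\Spf R$.
\end{prop}

Over $\gZ^\pf$, Katz's slope filtration in a suitable representation of $G$ produces a semisimple endomorphism of $X$. Comparing it with its special fibre gives an equivariant map $\gZ^\flat\to Q$, and hence (2). For (3), we expand a product structure in a Taylor series along the leaf, and show that the coefficients span the nilradical of a parabolic subalgebra on which Frobenius has negative slopes. For (4), we approximate the action of $Q$ at the generic point of the leaf. The use of approximation to trivialise a space along a locus where its local type is constant is familiar in singularity theory; \emph{cf.} \cite{HM}.

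Section~\ref{sec:prelim} collects the background and some commutative algebra. The action of $Q$ is constructed in \S\ref{sec:Q}. Parts (1) and (2) are proved in \S\ref{sec:product}, part (3) in \S\ref{sec:max}, and part (4) in \S\ref{sec:finite}.

\section{Notation and preliminaries}\label{sec:prelim}
We write $W:=W(k)$ and $L:=W\ip$. From now on $G$, $\g:=\operatorname{Lie}G$ and $V$ are regarded over $\Q_p$. Closed subsets carry the reduced structure.

\subsection{Review of crystalline tensors}\label{subsec:cris}
We use two facts from \cite[\S1.3]{KMS}, where neither $\KK_p$ nor $\Lambda$ is restricted.
\begin{enumerate}
\item[(a)] There is an $F$-isocrystal with $G$-structure on $\bar\sS$, that is, an exact faithful tensor functor $U\mapsto\cE(U)$ on $\operatorname{Rep}_{\Q_p}G$, such that $\cE(V)$ is the dual of the contravariant Dieudonn\'e isocrystal of $X$.
\item[(b)] Identify its fibre at $x$ with $U\mapsto(U_L,b\sigma)$, where $b\in G(L)$. For any lift of $x$ to the integers of a finite extension $L'$ of $\breve E$, the Hodge filtration on $V_{L'}$ lies in the flag variety $\mathcal F$ of $G$ attached to the Shimura datum.
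\end{enumerate}
We denote all Frobenius operators by $\varphi$. The slopes of $\cE(V)$ lie in $[-1,0]$. At a point $y$, a weight $\lambda$ of $U$ contributes the slope $\langle\lambda,\nu_y\rangle$.

Let $S$ be a ring over $\bar\sS$ which is f-semiperfect, for instance a quotient of a perfect ring by a finitely generated ideal. The value $\cE(U)_S$ is a finite projective module over $\Bcris(S)=\Acris(S)\ip$. This ring is $W(S)\ip$ if $S$ is perfect. Over f-semiperfect rings the Dieudonn\'e functor is fully faithful up to isogeny \cite[Theorem~A]{SW}, and we use this without comment.

Let $R_\GL$ be the universal deformation ring of $\BX$ over $\cO_{\breve E}$. By the Serre--Tate theorem, $R_\GL\to R$ is finite, and it is unramified after inverting $p$. We view $\Spf R_\GL$ as the completion of the Rapoport--Zink space of $\BX$ at its base point \cite{RZ}. Its points are then pairs $(X',\iota)$, where $\iota:X'\dra\BX$ is a quasi-isogeny modulo $p$. The \emph{isogeny leaf} $\gJ\subset\bar\gD$ is the preimage of the reduced locus of the Rapoport--Zink space. Thus $\iota$ is defined over the scheme $\gJ$, and not only over its completion.

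\subsection{Completed perfections}
By a \emph{complete local $k$-algebra} we mean a noetherian one with residue field $k$. For such a ring $(A,\m)$, let $A^\flat$ be the $\m$-adic completion of $A^\pf$, so that $(\Spec A)^\flat=\Spf A^\flat$. We use the same notation for finite products of such rings, and for complete discrete valuation rings over $k$. The topological ring $A^\flat$ determines $\dim A$, as the least number of generators of an ideal of definition \cite[\S1.3]{Tak}. For reduced $A$ we put
\[
T_{m,j}:=\big(A^\pf\otimes_{A^{1/p^m}}A^\pf\big)/\m^j,
\]
and we let $i_1,i_2:A^\flat\to T_{m,j}$ be the two natural maps.

\begin{lemsub}\label{lem:flat}
Let $A$ be a reduced complete local $k$-algebra.
\begin{enumerate}
\item There are finitely many local maps $A\to O_i$ to complete discrete valuation rings such that $A^\pf\to A^\flat\to\prod O_i^\flat$ are injective. If $A$ is a domain, so is $A^\flat$.
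\item The ring $A^\pf$ is integrally closed in $A^\flat$.
\item Suppose that $A$ is a completed local ring of a $k$-scheme of finite type. Let $f\in A^\flat$. If there is an $m$ such that $i_1(f)=i_2(f)$ in $T_{m,j}$ for all $j$, then $f\in A^\pf$.
\end{enumerate}
\end{lemsub}
\begin{proof}
(1) We may assume $\dim A>0$. Let $v_i$ be the Rees valuations of $\m$, normalised by $v_i(\m)=1$, and let $O_i$ be their completed valuation rings. There is a constant $c$ such that $\min_iv_i(f)\ge n+c$ implies $f\in\m^n$ for $f\in A$ \cite[Theorem~9.1.2 and Chapter~10]{SH}. Suppose that $\m$ has $e$ generators. Let $q$ be a power of $p$, and let $f\in A^{1/q}$ satisfy $\min_iv_i(f)\ge en+c$. Then $f^q\in\m^{qen}\subset(\m^{[q]})^n$, so $f\in\m^nA^{1/q}$. Hence the $\m$-adic topology of $A^\pf$ is separated and is defined by the $v_i$. If $A$ is a domain, any two of the $v_i$ are bounded by constant multiples of each other \cite{Rees}, so $A^\flat\subset O_1^\flat$.

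After a finite extension of $O_i$, the map $\Spec O_i\to\Spec A$ lifts to any given proper surjective $A$-scheme. In particular $A^\flat\to A'^\flat$ is injective for a finite extension $A\subset A'$.

(2) Let $f\in A^\flat$ be integral over $A^\pf$, hence a root of a monic polynomial over $A$. Assume first that $A$ is normal, and let $A'$ be its normalisation in a splitting field of that polynomial. As $A'^\flat$ is a domain, $f$ equals one of the roots lying in $A'$. This root is fixed by $\operatorname{Aut}(A'/A)$ because $f$ is. So it is purely inseparable over $\Frac A$, and it lies in $A^\pf$.

In general, let $\tilde A$ be the normalisation of $A$. The image of $f$ lies in $\tilde A^\pf$. Its two pull-backs to $(\tilde A\otimes_A\tilde A)^\pf$ agree, since they agree in the completion. Functions on perfect schemes satisfy descent along proper surjections \cite[Theorem~4.1]{BS}, so $f\in A^\pf$.

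(3) Replacing $A$ by $A^{1/p^m}$, we may assume $m=0$. By \cite{dJ96} there is a proper surjection $Y\to\Spec A$ with $Y$ regular. For an affine open $\Spec B\subset Y$, the map $B\to B^\pf$ is faithfully flat. So the image of $f$ in $B^\pf/\m^j$ comes from a unique element of $B/\m^j$. By the theorem on formal functions, these elements glue to an element of the finite $A$-algebra $\Gamma(Y,\cO_Y)$. Let $F$ be a monic polynomial over $A$ that kills it. Lifting the $O_i$ to $Y$ shows that $F(f)$ vanishes in every $O_i^\flat$. Thus $F(f)=0$, and (2) applies.
\end{proof}

A local $k$-algebra map $B\to A^\flat$ from a complete local $k$-algebra is called \emph{algebraic} if it lands in $A^\pf$. It then lands in some $A^{1/p^m}$, since $B$ is topologically finitely generated. By Lemma~\ref{lem:flat}(2), an $A^\flat$-point of $\Spf R$ is algebraic as soon as its image in $\Spf R_\GL$ is.

A \emph{test ring} is a perfect local $k$-algebra $S$ that is complete for a finitely generated ideal $I$ whose radical is the maximal ideal. The rings $A^\flat$ are examples. So are the rings $O^\flat$, for $O$ a complete discrete valuation ring; we call these \emph{valuation test rings}. By Lemma~\ref{lem:flat}(1), valuation test rings suffice to check that two morphisms out of $\Spf A^\flat$ agree, or that one factors through a closed subscheme.

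Let $z:R\to S$ be a local map to a test ring, and enlarge $I$ so that it contains $z(\m_R)$. Then $z$ is the constant point $x$ modulo $I$. This gives $\varphi$-equivariant maps
\begin{equation}\label{eqn:framing}
\iota_z:\cE(U)_z\to U_L\otimes_L\Bcris(S/I),
\end{equation}
compatible with the $G$-structures. For $U=V$ the map is induced by the quasi-isogeny $\iota$. If $S$ is a valuation test ring, then $W(S)\ip\to\Bcris(S/I)$ is injective, and so is $\iota_z$.

\subsection{Newton strata and the break locus}\label{subsec:break}
If $y$ specialises to $y'$, then $\nu_{y'}\le\nu_y$ \cite[Theorem~3.6]{RR}. If moreover $X_y$ and $X_{y'}$ have the same slopes, then $\nu_{y'}=\nu_y$. Indeed, the sum of the squares of the slopes is a Weyl-invariant positive definite form, and $\nu_{y'}$ lies in the convex hull of the Weyl orbit of $\nu_y$. In particular $\gC$ and $\gJ$ lie in $\gN$. By \cite[Theorem~2.2]{Oort}, the locus in $\bar\gD$ where $X$ is geometrically isomorphic to $\BX$ is closed; it is $\gC$.

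Let $\n\subset\g_L$ be the part of negative slope, and $h:=\dim\n$. It is the nilradical of a parabolic subalgebra, and its slopes add up to $-d$. Let $\chi$ be the sum of the roots $\alpha$ with $\langle\alpha,\nu\rangle>0$. It is a combination, with positive coefficients, of the $\omega_\alpha$ for the simple roots $\alpha$ among them.

The line $\ell:=\bigwedge^h\n$ generates a subrepresentation of $\bigwedge^h\g_L$, absolutely irreducible of lowest weight $-\chi$. Being stable under $G$ and $b\sigma$, it is defined over $\Q_p$. We call it $U_0$. For the same reason, the closed orbit $G\ell\subset\mathbb P(\bigwedge^h\g)$ is defined over $\Q_p$.

\begin{lemsub}\label{lem:break}
Let $\sZ\subset\bar\sS$ be the locus where the smallest slope of $\cE(U_0)$ is $-d$ and has multiplicity one. Then $\sZ$ is locally closed, and $\gZ=\Spec\wh\cO_{\sZ,x}$. In particular $\gZ$ is closed.
\end{lemsub}
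\begin{proof}
If $d=0$, both loci are everything. Otherwise let $s_1\le s_2$ be the two smallest slopes. Inside the open set $s_1\le-d$, the locus $\sZ$ is given by $s_1\ge-d$ and $s_1+s_2>-2d$. These conditions are closed by semicontinuity, as only finitely many polygons occur.

At $y$ we have $s_1=-\langle\chi,\nu_y\rangle$. Its multiplicity is one exactly when $\langle\alpha,\nu_y\rangle>0$ for all simple $\alpha$ with $\langle\chi,\alpha^\vee\rangle>0$. For $y\in\bar\gD$ we have $\nu_y\ge\nu$, so $\langle\chi,\nu_y\rangle=d$ is equivalent to the equalities in the definition of $\gZ$.
\end{proof}

\section{Self quasi-isogenies at arbitrary level}\label{sec:Q}

\subsection{The unipotent formal group}
For an isocrystal $\mathfrak a$ over $k$ with slopes in $[-1,0)$, let $\tH(\mathfrak a)$ be the universal cover of a $p$-divisible group with isocrystal $\mathfrak a$, canonically lifted to $W$. It is isomorphic to $\Spf W[[u_1^{1/p^\infty},\dots,u_e^{1/p^\infty}]]$, where $-e$ is the sum of the slopes. Its points do not change under nilpotent thickenings, and for f-semiperfect $S$ they are $(\mathfrak a\otimes\Bcris(S))^{\varphi=1}$; see \cite[Proposition~3.1.3 and Theorem~A]{SW}.

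By \cite[\S\S4.1--4.2]{CS}, the sheaf of quasi-endomorphisms of $\BX$ is the direct sum of the locally profinite group $\End(\BX)\ip$ and the nilpotent algebra $\tH(\End(V_L)^{<0})$. The identity component of the self quasi-isogeny group is $\Qisg^\circ(\BX)=1+\tH(\End(V_L)^{<0})$. Passing to the summand $\g$ of $\End(V)$, we get for any test ring $S$
\begin{equation}\label{eqn:inv}
\big(\g_L\otimes\Bcris(S/I)\big)^{\varphi=1}=\g_L^{\varphi=1}\oplus\tH(\n)(S).
\end{equation}
The first component of an element is its value at the residue field of $S$.

\begin{defnsub}
We set $Q:=\exp\tH(\n)\subset\Qisg^\circ(\BX)$, and we write
\[
Q=\Spf P,\qquad P=W[[u_1^{1/p^\infty},\dots,u_d^{1/p^\infty}]].
\]
\end{defnsub}
This is a subgroup by the Baker--Campbell--Hausdorff formula. For a test ring $S$, taking logarithms shows that $Q(S)$ consists of the elements of $\Qisg^\circ(\BX)(S)$ that lie in $G(\Bcris(S/I))$. So $Q$ is Kim's group $\Qisg^\circ_G(\BX)$, described through its Lie algebra as in \cite{DvH}. It acts on $\Spf R_\GL$ by $q\cdot(X',\iota)=(X',q\iota)$.

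\subsection{The action on the formal neighbourhood}
Put $R_P:=R\mathbin{\wh\otimes}_WP$. Its elements are the series $\sum_ef_eu^e$, indexed by $e\in\Z\ip_{\ge0}^d$, in which $f_e\in R$ tends to $0$ on each bounded set of indices.

\begin{lemsub}\label{lem:intclosed}
The ring $R_P$ is integrally closed in $R_P\ip$. Hence $\Spec R_P\ip$ is connected.
\end{lemsub}
\begin{proof}
Let $F=\sum f_eu^e\in R_P$ be such that $p^{-N}F$ is integral over $R_P$. Let $z:R\to\cO_{L'}$ be a point over a finite extension $L'$ of $\breve E$. The ring $\cO_{L'}\mathbin{\wh\otimes}P$ is reduced modulo a uniformiser, so it is integrally closed in its generic fibre. Thus $p^N$ divides every $z(f_e)$. Since $R$ is normal, $p^N$ divides $f_e$ \cite[Proposition~7.3.6]{dJ95}. The Artin--Rees lemma gives $p^{-N}F\in R_P$. The last claim follows because $R_P$ is local.
\end{proof}

\begin{thmsub}\label{thm:action}
There is a unique action of $Q$ on $\Spf R$ for which $\Spf R\to\Spf R_\GL$ is equivariant.
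\end{thmsub}
\begin{proof}
Let $R_0$ be the image of $R_\GL$ in $R$, and let $a:R_\GL\to R_P$ be the map given by the action on $\Spf R_\GL$. We extend $a$ to $R$ in two steps.

\emph{Step 1: $a$ factors through $R_0$.}
The period map from the rigid generic fibre of $\Spf R_\GL$ to the Grassmannian of $V_{\breve E}$ is \'etale \cite[Proposition~5.17]{RZ}. So the preimage $\mathcal Y$ of $\mathcal F$ is a smooth closed subspace, of the same dimension as $\Sh_\KK$. By \S\ref{subsec:cris}(b), the generic fibre of $\Spf R$ maps to $\mathcal Y$. This map is finite and unramified between smooth spaces of equal dimension, hence finite \'etale. Its image $\mathcal Y_0$, the generic fibre of $\Spf R_0$, is therefore open and closed in $\mathcal Y$. It also follows that $R_0\ip\to R\ip$ is finite \'etale.

Fix $z:R\to\cO_{L'}$. The generic fibre of $Q$ over a completed algebraic closure of $L'$ is a perfectoid open polydisc, and in particular it is connected. A point $q\in Q(\cO_C)$, with $C$ complete and algebraically closed, moves the period of $z$ by the image of $q$ under $G(\Bcris(\cO_C/p))\to G(C)$. So the orbit map of $z$ lands in $\mathcal Y$, and by connectedness in $\mathcal Y_0$. If $f\in R_\GL$ vanishes in $R_0$, then $a(f)$ therefore vanishes in $\cO_{L'}\mathbin{\wh\otimes}P$. The points $z$ separate the elements of $R$, so $a(f)=0$.

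\emph{Step 2: $a$ extends to $R$.}
Put $D:=\Spec R\ip$ and $D_0:=\Spec R_0\ip$. By \cite[Proposition~1.15]{Del}, some finite \'etale cover of $\Sh_\KK$ is a closed subscheme of the cover of $\sS'_{\breve E}$ of some full level $p^nN$, with $p\nmid N$. The level-$N$ part splits over $D_0$. Hence a connected finite \'etale cover $T^0$ of $D$ is a closed subscheme of the torsor $T\to D_0$ of trivialisations of $X[p^n]$. As $T^0$ is \'etale over $D_0$, it is a connected component of $T$. It is therefore Galois over $D_0$, and $D=T^0/H$ for a subgroup $H\subset\GL(\Lambda/p^n)$.

Let $\pr:R_0\to R_P$ be the inclusion. By the definition of the action, $a^*X\cong\pr^*X$ over $R_P$, by an isomorphism which is the identity along the origin of $Q$. This gives an isomorphism of torsors $a^*T\cong\pr^*T$ over $\Spec R_P\ip$. It matches $a^*T^0$ with $\pr^*T^0$, because it does so along the origin and the base is connected. Dividing by $H$, we get $a^*D\cong\pr^*D$.

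The tautological section of $\pr^*D$ now gives a map $R\to R_P\ip$ that extends $a$ and is the identity along the origin. Since $R$ is finite over $R_0$, this map is continuous with values in $R_P$, by Lemma~\ref{lem:intclosed}.

Two lifts of a map along $D\to D_0$ over a connected base coincide if they coincide at one geometric point. Applied over $R_P\ip$ and over $(R\mathbin{\wh\otimes}P\mathbin{\wh\otimes}P)\ip$, this proves uniqueness and associativity.
\end{proof}

\begin{corsub}\label{cor:stable}
Let $S$ be a valuation test ring, $z\in(\Spf R)(S)$ and $q\in Q(S)$. The natural isomorphism $X_z\cong X_{qz}$ respects the $G$-structures on the $F$-isocrystals over $S$, and under it $\iota_{qz}=q\iota_z$. Consequently $Q_k$ acts on $\gC^\flat$, $\gN^\flat$ and $\gZ^\flat$.
\end{corsub}
\begin{proof}
The formula holds on $V$ by the definition of the action. Since $q\in G(\Bcris(S/I))$ and the maps \eqref{eqn:framing} are injective, the isomorphism preserves all $G$-invariant tensors. So the generic points of $z$ and $qz$ have isomorphic $p$-divisible groups and the same Newton point.
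\end{proof}

\section{Almost product structure on the break locus}\label{sec:product}

\subsection{An endomorphism attached to the break points}
\begin{lemsub}\label{lem:projector}
Over $\gZ^\pf$ there is a $\varphi$-equivariant endomorphism $\epsilon$ of $\cE(U_0)$ whose fibre at every point is the projector onto the part of slope $-d$.
\end{lemsub}
\begin{proof}
Choose a proper surjection $Y\to\sZ$ with $Y$ smooth \cite{dJ96}. The point $(1,-d)$ is a vertex of the Newton polygon of $\cE(U_0)$ everywhere on $Y$. By Katz's theorem, in the form \cite[Theorem~4.1]{Ked}, there is then an exact sequence $0\to\cE_1\to\cE(U_0)\to\cE_2\to0$ over $Y$, with $\cE_1$ of rank one and slope $-d$.

Let $\Spec S$ be the perfection of a connected affine open of $Y$. All slopes of $\Hom(\cE_2,\cE_1)_S$ are negative. So $\varphi^{-1}$ is $p$-adically topologically nilpotent on it; this can be checked at the generic point, because $W(S)\cap pW(\Frac S)=pW(S)$. Thus $\varphi-1$ is bijective, and the sequence splits uniquely over $Y^\pf$.

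The two pull-backs of the resulting projector to $(Y\times_\sZ Y)^\pf$ agree at all points, so they are equal. The projector descends to $\sZ^\pf$ by \cite[Theorem~4.1]{BS}, applied to Witt coordinates.
\end{proof}

Let $\mathrm m:\End(U_0)\to\g^{\mathrm{der}}$ be the transpose of the action map, with respect to the trace form and the Killing form. It is $G$-equivariant. So $\xi_\gZ:=\mathrm m(\epsilon)$ is a $\varphi$-invariant section of $\cE(\g)$, and in particular a quasi-endomorphism of $X$ over $\gZ^\pf$. We multiply $\mathrm m$ by a power of $p$ so that $\xi_\gZ$ is an endomorphism. We write $\xi_z$ for its pull-back along a point $z$, and $\xi:=\xi_x\in\End(\BX)$.

Up to a positive rational factor, $\xi$ is the element of a Cartan subalgebra dual to $-\chi$. Hence $\xi$ is semisimple with rational eigenvalues on $V$, and the eigenvalues of $\ad\xi$ on $\n$ are positive.

\begin{lemsub}\label{lem:orbit}
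The map $q\mapsto q\xi q^{-1}-\xi$ is an isomorphism $Q\riso\tH(\n)$.
\end{lemsub}
\begin{proof}
The eigenspaces $\n_s$ of $\ad\xi$ are sub-isocrystals, and $[\n_s,\n_{s'}]\subset\n_{s+s'}$. Let $q=\exp\sum_sn_s$ with $n_s\in\tH(\n_s)$. The $s$-component of $q\xi q^{-1}-\xi$ is $-sn_s$ plus a Lie polynomial in the $n_{s'}$ with $s'<s$. So we can solve for the $n_s$ in turn.
\end{proof}

\begin{defnsub}
The endomorphism $\xi$ of $\BX$ lifts over a closed formal subscheme of $\Spf R_\GL$ \cite[Proposition~2.9]{RZ}. We let $\gL\subset\gZ$ be the closed subset cut out by the ideal of this subscheme.
\end{defnsub}

\subsection{Product structure of the break locus}
\begin{thmsub}\label{thm:product}
The action map is an isomorphism $Q_k\times\gL^\flat\riso\gZ^\flat$. The resulting projection $\gZ^\flat\to\gL^\flat$ is the completion of a retraction $r:\gZ^\pf\to\gL^\pf$, and $X\cong r^*X$ over $\gZ^\pf$.
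\end{thmsub}
\begin{proof}
\emph{Step 1: the isomorphism.}
Let $S$ be a test ring and $z\in\gZ^\flat(S)$. By \eqref{eqn:inv} and Lemma~\ref{lem:orbit}, there is a unique $\gamma(z)\in Q(S)$ with
\begin{equation}\label{eqn:gamma}
\iota_z(\xi_z)=\gamma(z)\,\xi\,\gamma(z)^{-1}.
\end{equation}
This defines a morphism $\gamma:\gZ^\flat\to Q_k$. We claim that $\gamma(qz)=q\gamma(z)$, and that $\gamma(z)=1$ if and only if $z\in\gL^\flat(S)$. Granting this, $z\mapsto(\gamma(z),\gamma(z)^{-1}z)$ is inverse to the action map. The claim also shows that $\gL$ does not depend on the scaling of $\mathrm m$.

The equivariance can be checked on valuation test rings. There the isomorphism of Corollary~\ref{cor:stable} respects the slope decompositions at the generic point. So it carries $\epsilon_z$ to $\epsilon_{qz}$ and $\xi_z$ to $\xi_{qz}$, and the formula follows from $\iota_{qz}=q\iota_z$.

If $\gamma(z)=1$, then $\xi_z$ lifts $\xi$, so $z\in\gL^\flat(S)$. For the converse we may again take a valuation test ring. Let $\xi'\in\End(X_z)$ lift $\xi$. Then $\iota_z(\xi')=\xi$, and the injectivity of $\iota_z$ shows that $\xi'\in\cE(\g)_z$. Being $\varphi$-invariant, $\xi'$ commutes with the slope projector $\epsilon_z$. By the equivariance of $\mathrm m$, it commutes with $\xi_z$. Applying $\iota_z$, we see that $\ad\xi$ kills the element $\gamma(z)\xi\gamma(z)^{-1}-\xi$ of $\tH(\n)(S)$. As $\ad\xi$ is invertible on $\n$, this element is zero, and $\gamma(z)=1$.

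\emph{Step 2: the projection is algebraic.}
Let $A:=\cO(\gZ)$, let $z\in\gZ^\flat(A^\flat)$ be the tautological point, and put $r:=\gamma(z)^{-1}z$. Its image in $\Spf R_\GL$ is $(X,\gamma(z)^{-1}\iota)$. By Lemma~\ref{lem:break}, the criterion of Lemma~\ref{lem:flat}(3) applies to $A$.

Let $e_s$ be rational polynomials such that the $e_s(\xi)$ are the projectors onto the eigenspaces of $\xi$ on $V_L$. Choose $c$ so that all $p^ce_s$ have $p$-integral coefficients. Given $n\ge1$, choose $m$ so that the restriction of $\xi_\gZ$ to $X[p^{n+2c}]$ is defined over $A^{1/p^m}$.

We pull back to $T_{m,j}$ along $i_1$ and $i_2$. The pair $(X,\iota)$ has a single pull-back. The element $\gamma(z)$ has two pull-backs $\gamma_1,\gamma_2$, and $\xi_\gZ$ has two pull-backs $\xi_1,\xi_2$. By the choice of $m$,
\[
\xi_2-\xi_1\in p^{n+2c}\End(X_{T_{m,j}}).
\]
Since $\n$ strictly raises the eigenvalues of $\xi$, every section $q$ of $Q$ satisfies $\sum_se_s(\xi)\,q\,e_s(\xi)=1$. Taking $q=\gamma_2^{-1}\gamma_1$ and using \eqref{eqn:gamma}, we obtain
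\begin{equation}\label{eqn:cocycle}
\iota^{-1}\gamma_2\gamma_1^{-1}\iota=\sum_se_s(\xi_2)\,e_s(\xi_1)\in1+p^n\End(X_{T_{m,j}}).
\end{equation}
The membership holds because $\sum_se_s(\xi_1)^2=1$. Thus \eqref{eqn:cocycle} is an automorphism of $X$, and it identifies $(X,\gamma_1^{-1}\iota)$ with $(X,\gamma_2^{-1}\iota)$. The two pull-backs of $r$ therefore agree in $\Spf R_\GL$ for every $j$. By Lemma~\ref{lem:flat}, $r$ is algebraic.

\emph{Step 3: the $p$-divisible group.}
The action gives an isomorphism $\theta:X\riso r^*X$ over $A^\flat$. Fix $n$, and enlarge $m$ so that $r$ is also defined over $A^{1/p^m}$. The two pull-backs of $\theta$ to $T_{m,j}$ differ by \eqref{eqn:cocycle}, so they agree on $X[p^n]$. Choose bases of the affine algebras of $X[p^n]$ and $r^*X[p^n]$ over $A^{1/p^m}$. By Lemma~\ref{lem:flat}(3), the matrix of $\theta$ in these bases has entries in $A^\pf$. As $n$ is arbitrary, $\theta$ is defined over $A^\pf$.
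\end{proof}

\subsection{Central leaves and the closed Newton stratum}\label{subsec:Newton}
Over a strictly henselian perfect local ring, passing to the closed fibre is an equivalence on $p$-divisible groups with constant Newton polygon up to isogeny \cite[Lemma~4.3.15]{CS}. So there is a unique quasi-isogeny
\[
\jmath:X\dra\BX\quad\text{over }\gN^\pf
\]
lifting the identity. The $\varphi$-invariant sections of a constant isocrystal over a connected perfect scheme are constant \cite[Lemma~3.9]{RR}. Hence $\jmath$ respects the $G$-structures and carries $\xi_\gZ$ to $\xi$. It follows that $\iota\jmath^{-1}$ is a section of $Q$ satisfying \eqref{eqn:gamma}, that is,
\begin{equation}\label{eqn:gammaN}
\gamma=\iota\jmath^{-1}\quad\text{on }\gN^\flat.
\end{equation}

\begin{thmsub}\label{thm:Newton}
We have $\gL\cap\gN=\gJ$, and $q\mapsto qx$ is an isomorphism $Q_k\riso\gC^\flat$. So Theorem~\ref{thm:product} gives an isomorphism $\pi_\infty:\gC^\flat\times\gL^\flat\riso\gZ^\flat$ and an almost product structure on $\gZ$. Over $\gN$, the map $\pi_\infty$ is the completion of an isomorphism $(\gC\mathbin{\wh\times}\gJ)^\pf\riso\gN^\pf$.
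\end{thmsub}
\begin{proof}
On $\gJ$ we have $\iota=\jmath$ by uniqueness, so $\gamma=1$ and $\gJ\subset\gL$. Conversely, on $\gL\cap\gN$ we have $\iota=\jmath$ by \eqref{eqn:gammaN}. So $(X,\iota)$ comes from a map of the reduced scheme $(\gL\cap\gN)^\pf$ to the Rapoport--Zink space, and $\gL\cap\gN\subset\gJ$.

Let $y$ be a geometric point of $\gC\cap\gJ$. Then $X_y\cong\BX$, and every self quasi-isogeny of $\BX$ over an algebraically closed field is defined over $k$. So $y$ maps to a closed point of the Rapoport--Zink space. As $R$ is finite over $R_\GL$, this forces $y=x$.

Both $\gC^\flat$ and $\gN^\flat$ are $Q_k$-stable. Theorem~\ref{thm:product} therefore gives $Q_k\riso\gC^\flat$ and $Q_k\times\gJ^\flat\riso\gN^\flat$. In particular $r^{-1}(x)=\gC$.

Put $A:=\cO(\gN)$. The projection $\gN^\flat\to\gJ^\flat$ is algebraic by Theorem~\ref{thm:product}. The other projection has image $(\BX,\gamma)$ in $\Spf R_\GL$. Choose $c$ so that $p^c\jmath$ and $p^c\jmath^{-1}$ are isogenies, and $m$ so that the restriction of $p^c\jmath$ to $X[p^{2c+1}]$ is defined over $A^{1/p^m}$. Over $T_{m,j}$ we then have
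\[
\gamma_2^{-1}\gamma_1=\jmath_2\jmath_1^{-1}=1+(\jmath_2-\jmath_1)\jmath_1^{-1}\in1+p\End(\BX_{T_{m,j}}).
\]
So $(\BX,\gamma_1)\cong(\BX,\gamma_2)$, and this projection is algebraic too.

We obtain a map from $B:=\cO(\gC)\mathbin{\wh\otimes}\cO(\gJ)$ to some $A^{1/p^{m'}}$ which induces a topological isomorphism $B^\flat\cong A^\flat$. Its closed fibre has only constant points over test rings, so the map is finite. Lemma~\ref{lem:flat}(2) now gives $B^\pf=A^\pf$.
\end{proof}

Let $k'$ be an algebraic closure of $\Frac(P/p)$, and put $W':=W(k')$ and $R':=R\mathbin{\wh\otimes}_WW'$. We have $P=W(P/p)\subset W'$ and $R_P=\varprojlim_j(R/\m_R^j)\otimes_WP$. So the action gives a map
\[
a':\Spec R'\to\Spec R_P\to\gD\to\sS,\qquad\text{with }a'^*X\cong X_{R'}.
\]
The closed point goes to a point $\eta\in\sS(k')$. Since $\cO(\gC)\subset P/p$, this point lies over a generic point of $\sC$.

\begin{lemsub}\label{lem:homog}
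The map $a'$ induces an isomorphism $\wh\cO_{\sS_{W'},\eta}\riso R'$.
\end{lemsub}
\begin{proof}
Both rings are complete normal local $W'$-algebras, of the same dimension and with residue field $k'$. It is enough to show that the map on tangent spaces modulo $p$ is injective. That map is defined over $\Frac(P/p)$. After clearing denominators, a vector in its kernel is a point $\tau$ of $\Spf R$ over $(P/p)[\varepsilon]/(\varepsilon^2)$ which lifts $x$ and satisfies $q\tau=qx$, where $q\in Q(P/p)$ is the tautological point. Acting by $q^{-1}$ gives $\tau=x$.
\end{proof}

\begin{corsub}\label{cor:smooth}
The central leaf $\sC$ is smooth of dimension $d$.
\end{corsub}
\begin{proof}
The isomorphism of Lemma~\ref{lem:homog} respects the $p$-divisible groups. So it identifies $\wh\cO_{\sC_{k'},\eta}$ with $\cO(\gC)\mathbin{\wh\otimes}k'$. The former ring is regular, because $\sC$ is generically smooth. Hence $\sC$ is smooth at $x$, and the same argument applies at every closed point. Finally $\dim\gC=d$, since $\gC^\flat\cong Q_k$.
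\end{proof}

\section{Maximality of the break locus}\label{sec:max}

\subsection{One-parameter families}
\begin{propsub}\label{prop:curve}
Let $k[[t]]\subset B$ be a local inclusion of complete local $k$-algebras, with $B$ a domain. Let $f:\Spec B\to\bar\gD$ be a local morphism whose restriction to $\Spec B/t$ is finite with image $\gC$. Suppose that there are a $p$-divisible group $X_0$ over $k[[t]]^\pf$ and a quasi-isogeny $\psi:X_0\dra f^*X$ over $B^\pf$. Then $f$ factors through $\gZ$.
\end{propsub}
The quasi-isogeny $\psi$ is not assumed to preserve any tensors.
\begin{proof}
We may assume $d>0$. Let $y$ be the image of the generic point of $\Spec B$. As $\gZ$ is closed, it suffices to show that $y\in\gZ$. Write $\cO(\gC)=k[[c_1,\dots,c_d]]$.

\emph{Step 1: reduction to a power series ring.}
Localise the normalisation of $B$ at a minimal prime of $t$ above the generic point of $\gC$. We get a discrete valuation ring whose residue field $\kappa$ is finite over $\Frac k[[c]]$, so that $\bigcap_n\kappa^{p^n}=k$. Under this condition, Epp's theorem \cite[Tag~09F9]{Stacks} allows us to make the ramification index over $k[[t]]$ equal to one by a finite extension of $k((t))$. After renaming $t$ and $\kappa$ and completing, we have an embedding $B\subset O:=\kappa[[t]]$.

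Enlarge $\kappa$ so that it is finite separable over $(\Frac k[[c]])^{1/p^m}$ for some $m$. Then $c_1^{1/p^m},\dots,c_d^{1/p^m},t$ is a $p$-basis of $O$. Put $S:=O^\flat$. Its residue field is $\kappa^\pf$.

\emph{Step 2: Taylor coefficients.}
We shall find $w_1,\dots,w_h\in\cE(\g)_S$ such that $\varphi^{-n}(w_i)\to0$ $p$-adically, and such that $w:=w_1\wedge\dots\wedge w_h$ has non-zero reduction $\bar w$ over $\kappa^\pf$.

Consider the f-semiperfect ring
\[
T:=S[v_1^{1/p^\infty},\dots,v_d^{1/p^\infty}]/(v_1^{1/p^m},\dots,v_d^{1/p^m}).
\]
Let $\tau_1:O^\pf\to T$ be the obvious map. Let $\tau_2$ be the $O[t^{1/p^\infty}]$-algebra map with $c_i^{1/p^n}\mapsto c_i^{1/p^n}+v_i^{1/p^n}$. The two maps agree on $O$ and on $k[[t]]^\pf$. Hence
\[
g:=\tau_2^*\psi\circ\tau_1^*\psi^{-1}
\]
is a self quasi-isogeny of $X_T$. Fix a $G$-equivariant projection $\End(V)\to\g$. Let $\operatorname{lg}(g)\in\cE(\g)_T^{\varphi=1}$ be the projection of the truncated logarithm $\sum_{s=1}^{\dim V}(-1)^{s-1}(g-1)^s/s$.

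The ring $\Acris(T)$ is the $p$-adic completion of the free $W(S)$-module on the elements $[v]^e/\prod_i\lfloor p^me_i\rfloor!$, for $e\in\Z\ip^d_{\ge0}$. So we can write uniquely
\[
\operatorname{lg}(g)=\sum_eg_e[v]^e,\qquad g_e\in\cE(\g)_S.
\]
Invariance under $\varphi$ gives $\varphi(g_e)=g_{pe}$. We have $g_0=0$. For $e\ne0$, the convergence of the sum shows that $\varphi^{-n}(g_e)=g_{e/p^n}$ tends to $0$. It remains to see that $h$ of the $g_e$ have independent reductions.

Over $\kappa^\pf$, the composite $\jmath\circ\psi$ is a quasi-isogeny between constant $p$-divisible groups, so it is defined over $k$. Therefore, if we identify $X$ with $\BX$ up to isogeny by $\jmath$, the reduction of $g$ becomes
\[
\delta:=\tau_1^*\jmath\circ\tau_2^*\jmath^{-1}.
\]
This formula makes sense over $k[[c]]^\pf[v^{1/p^\infty}]/(v^{1/p^m})$. So the coefficients $\delta_e$ of $\operatorname{lg}(\delta)$, which are the reductions of the $g_e$, lie in $\g_L\otimes_WW(k[[c]]^\pf)$.

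Now specialise to the closed point of $\gC$. Then $\tau_1$ factors through $k$, and $\tau_2$ becomes the quotient map $c\mapsto v$. By \eqref{eqn:gammaN}, $\delta$ specialises to $\gamma|_{\gC^\flat}$. The specialised $\delta_e$ thus span a sub-isocrystal $\n_1\subset\n$, and $\log\gamma:\gC^\flat\to\tH(\n)_k$ factors through $\tH(\n_1)_k$. But $\log\gamma$ is an isomorphism by Theorem~\ref{thm:Newton}. So $\n_1=\n$. Hence $h$ of the $\delta_e$ are independent at the closed point of $\gC$, and so also at its generic point. We take the corresponding $g_e$ as the $w_i$.

\emph{Step 3: the $w_i$ span a nilradical.}
The map $\Spec S/t\to\bar\sS$ factors through $\Spec\kappa^\pf\to\gC^\pf$. So $\jmath$ gives injections
\[
\cE(U)_S\hookrightarrow U_L\otimes\Bcris(S/t),
\]
compatible with $\varphi$ and with the $G$-structures. Write $\g_L=\n\oplus\g_L^{\ge0}$, and choose a $\varphi$-stable lattice $M\subset\g_L^{\ge0}$. Since $w_i=\varphi^n(\varphi^{-n}w_i)$ for all $n$, the second component of $w_i$ lies in $p^NM\otimes\Acris(S/t)$ for every $N$. It is therefore zero, and $w\in\ell\otimes\Bcris(S/t)$.

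The cone over the closed orbit $G\ell$ is the zero locus of $G$-equivariant polynomial maps from $\bigwedge^h\g$ to representations of $G$ over $\Q_p$. These maps kill $w$ over $\Bcris(S/t)$, hence over $W(S)\ip$. Trivialise $\cE$ at a geometric generic point of $\Spec S$, which lies over $y$. We conclude that the span $\n'$ of the $w_i$ there is geometrically conjugate to $\n$.

\emph{Step 4: the Newton point.}
As $\varphi^{-n}(w_i)\to0$, the space $\n'$ is contained in the negative-slope part of $\cE(\g)_y$, which is the nilradical defined by $\nu_y$. Taking orthogonal complements for the Killing form, we see that the parabolic subalgebra with nilradical $\n'$ contains the one defined by $\nu_y$. So, for a Borel pair making $\nu_y$ dominant, $\n'$ is the sum of the root spaces $\g_\alpha$ with $\langle\alpha,\nu\rangle<0$. This proves that $\langle\alpha,\nu_y\rangle>0$ whenever $\langle\alpha,\nu\rangle>0$.

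It also shows that $w$ has generic slope $-d'$, where $d':=\langle\chi,\nu_y\rangle\ge d$. Embed $\cE(\bigwedge^h\g)_S$ as a summand of a free $W(S)\ip$-module. The coordinates of $\varphi^{-n}(w)$ are divisible by $p^{nd'-O(1)}$ in $W(\Frac S)$, hence in $W(S)$. The same then holds for $\varphi^{-n}(\bar w)$. But $\bar w$ is a non-zero vector of slope $-d$. So $d'\le d$. Hence $d'=d$, and $y\in\gZ$ by Lemma~\ref{lem:break}.
\end{proof}

\subsection{The converse theorem}
The following statement allows finite covers and isogenies, so it also applies to product structures in Oort's original sense.

\begin{thmsub}\label{thm:max}
Let $r:\gY\to\gT$ be a local morphism of spectra of complete local $k$-algebras, and let $\gY\to\bar\gD$ be finite. Assume that
\begin{enumerate}
\item the closed fibre $\gF$ of $r$ is irreducible and has image $\gC$;
\item $\gY^\flat\cong\gF^\flat\times\gT^\flat$ over $\gT^\flat$;
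\item over $\gY^\pf$, the group $X$ is isogenous to a pull-back from $\gT^\pf$.
\end{enumerate}
Then $\gY$ maps into $\gZ$. In particular, $\gZ$ is the largest closed subset of $\bar\gD$ with an almost product structure.
\end{thmsub}
\begin{proof}
It is enough to show that each local map $\Spec k[[t]]\to\gY$ lands in the preimage of $\gZ$. Compose such a map with $r$, and let $B$ be the reduced quotient of $\cO(\gY)\mathbin{\wh\otimes}_{\cO(\gT)}k[[t]]$. The given map factors through $\Spec B$. By (2) we have $B^\flat\cong(\cO(\gF)[[t]])^\flat$. So Lemma~\ref{lem:flat}(1) shows that $B$ is a domain containing $k[[t]]$. Since $\Spec B/t$ agrees with $\gF$ up to nilpotents, Proposition~\ref{prop:curve} applies.

For the last claim, a retraction $(\Spec A)^\pf\to\gT^\pf$ comes from a morphism $\Spec A^{1/p^m}\to\gT$ for some $m$. We apply the above to $\gY=\Spec A^{1/p^m}$.
\end{proof}

\section{Application to the whole formal neighbourhood}\label{sec:finite}

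\subsection{Approximation of the action}
We only consider integers $n$ so large that a $p$-divisible group of height $\dim V$ over an algebraically closed field is determined by its $p^n$-torsion \cite[Corollary~1.7]{Oort}. This is no loss for Theorem~\ref{thm:main}(4). Write $v=(v_1,\dots,v_d)$.

\begin{propsub}\label{prop:approx}
There is a local $W$-morphism $\Phi:\Spec R[[v]]\to\gD$ such that
\begin{enumerate}
\item $\Phi$ is the identity along $v=0$;
\item $\Phi^*X[p^n]\cong X[p^n]_{R[[v]]}$;
\item $\Phi$ restricts to a finite morphism $\Spec k[[v]]\to\gC$.
\end{enumerate}
\end{propsub}
\begin{proof}
The isomorphisms between the two pull-backs of $X[p^n]$ to $\gD\times_W\sS$ form a scheme of finite type over $R$. The map $a'$ of \S\ref{subsec:Newton} gives it an $R'$-point. The map $R\to R'$ is a formally smooth map of complete noetherian local rings, so it is regular. By Popescu's theorem, $R'$ is a filtered colimit of smooth $R$-algebras \cite[Tags~07PM and~07GC]{Stacks}. Hence $a'$ factors as
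\[
\Spec R'\to\Spec E\xrightarrow{\phi}\sS,
\]
where $E$ is smooth over $R$ and $\phi^*X[p^n]\cong X[p^n]_E$.

Let $Y$ be the connected component of $\Spec E/\m_RE$ containing the image of the closed point of $\Spec R'$. By the choice of $n$, the map $\phi$ sends $Y$ into $\sC$. The map $Y\to\sC$ is dominant, since $\eta$ factors through it.

Put $R_1:=R/(p,\m_R^2)$. The lifts of points of $Y$ to $R_1$-valued sections of $\Spec E$ form an affine bundle $Y_1\to Y$. The sections whose composite with $\phi$ is unramified form an open subset of $Y_1$. This subset has a $k'$-point by Lemma~\ref{lem:homog}, so its image in $Y$ is open and dense. Choose a $k$-point $y$ of this image at which $Y\to\sC$ is flat.

By smoothness there is then a section $s:\gD\to\Spec E$ through $y$ such that
\[
\phi\circ s:\gD\to\Spec\wh\cO_{\sS,\phi(y)}
\]
is a closed immersion. It is an isomorphism, because both sides are integral of the same dimension. It respects $X[p^n]$, and so it respects the central leaves.

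Write $\wh\cO_{\Spec E,y}=R[[z_1,\dots,z_N]]$, with $s$ given by $z=0$. The fibre of $Y\to\sC$ through $y$ has codimension $d$. As $k$ is infinite, a general linear subspace of dimension $d$ in $\Spec k[[z]]$ meets it only at the origin. Lift this subspace to a linear map $\Spec R[[v]]\to\Spec R[[z]]$. Composing with $\phi$, and then with $(\phi\circ s)^{-1}$, gives $\Phi$.
\end{proof}

\subsection{Product structure at finite level}
\begin{thmsub}\label{thm:finite}
Let $f_1,\dots,f_d\in R$ restrict to a system of parameters of $\gC$, and let $\gT:=\Spec R/(f_1,\dots,f_d)$. Let
\[
\pi_n:\Spec\cO(\gT)[[v]]\to\gD
\]
be the restriction of $\Phi$, and let $\pr$ be the projection to $\gT$. Then $\pi_n$ is finite, flat and surjective, and $\pi_n^*X[p^n]\cong\pr^*X[p^n]$. If $\gY\subset\bar\gD$ is a Newton stratum or the preimage of a central leaf, then
\[
\pi_n^{-1}(\gY)=\pr^{-1}(\gY\cap\gT).
\]
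In particular, $\gT$ meets every non-empty such $\gY$, and $\dim\overline{\gY\cap\gT}=\dim\overline\gY-d$.
\end{thmsub}
\begin{proof}
The assertion on $X[p^n]$ is Proposition~\ref{prop:approx}(2). By the choice of $n$, the group $\pi_n^*X$ is geometrically constant on each fibre of $\pr$ in characteristic $p$. These fibres are irreducible, so the Newton point is constant on them too (\S\ref{subsec:break}). Each fibre meets the locus $v=0$, on which $\pi_n$ is the inclusion of $\gT$. This gives the formula for $\pi_n^{-1}(\gY)$.

Take $\gY=\gC$. Since $\gC\cap\gT=\{x\}$, the set $\pi_n^{-1}(x)$ lies in $\Spec k[[v]]$. By Proposition~\ref{prop:approx}(3), it is a single point.

Extend $\Phi^*$ to an endomorphism $\Psi$ of $R[[v]]$ fixing the $v_i$. It is the identity modulo $v$, so it is an automorphism. Its inverse identifies $\pi_n^*$ with the structure map
\[
R\to R[[v]]/(g_1,\dots,g_d),\qquad g_i:=\Psi^{-1}(f_i).
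\]
We have just seen that the $g_i$ form a system of parameters of $k[[v]]$, hence a regular sequence there. So the quotient is finite and flat over $R$, and $\pi_n$ is surjective. The last sentence of the theorem follows by comparing dimensions along $\pi_n$ and $\pr$.
\end{proof}

\begin{thebibliography}{DHKZ24b}

\bibitem[BS17]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017).

\bibitem[CS17]{CS} A.~Caraiani and P.~Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. \textbf{186} (2017).

\bibitem[DvH22]{DvH} M.~D'Addezio and P.~van Hoften, \emph{Hecke orbits on Shimura varieties of Hodge type}, arXiv:2205.10344.

\bibitem[DHKZ24a]{DHKZ0} P.~Daniels, P.~van Hoften, D.~Kim and M.~Zhang, \emph{On a conjecture of Pappas and Rapoport}, arXiv:2403.19771.

\bibitem[DHKZ24b]{DHKZ1} \bysame, \emph{Igusa stacks and the cohomology of Shimura varieties}, arXiv:2408.01348.

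\bibitem[DHKZ26]{DHKZ2} \bysame, \emph{Igusa stacks and the cohomology of Shimura varieties II}, arXiv:2603.24921.

\bibitem[Del71]{Del} P.~Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, Exp.~389, Lecture Notes in Math. \textbf{244}, 1971.

\bibitem[Ham17]{Ham} P.~Hamacher, \emph{The almost product structure of Newton strata in the deformation space of a Barsotti--Tate group with crystalline Tate tensors}, Math. Z. \textbf{287} (2017).

\bibitem[HK19]{HK} P.~Hamacher and W.~Kim, \emph{$l$-adic \'etale cohomology of Shimura varieties of Hodge type with non-trivial coefficients}, Math. Ann. \textbf{375} (2019).

\bibitem[HV12]{HV} U.~Hartl and E.~Viehmann, \emph{Foliations in deformation spaces of local $G$-shtukas}, Adv. Math. \textbf{229} (2012).

\bibitem[HM89]{HM} H.~Hauser and G.~M\"uller, \emph{The trivial locus of an analytic map germ}, Ann. Inst. Fourier \textbf{39} (1989).

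\bibitem[dJ95]{dJ95} A.~J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES \textbf{82} (1995).

\bibitem[dJ96]{dJ96} \bysame, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).

\bibitem[Ked22]{Ked} K.~S. Kedlaya, \emph{Notes on isocrystals}, J. Number Theory \textbf{237} (2022).

\bibitem[Kim19]{Kim} W.~Kim, \emph{On central leaves of Hodge-type Shimura varieties with parahoric level structure}, Math. Z. \textbf{291} (2019); arXiv:1703.04470.

\bibitem[KMS22]{KMS} M.~Kisin, K.~Madapusi Pera and S.~W. Shin, \emph{Honda--Tate theory for Shimura varieties}, Duke Math. J. \textbf{171} (2022).

\bibitem[KP18]{KP} M.~Kisin and G.~Pappas, \emph{Integral models of Shimura varieties with parahoric level structure}, Publ. Math. IH\'ES \textbf{128} (2018).

\bibitem[Man04]{Man04} E.~Mantovan, \emph{On certain unitary group Shimura varieties}, Ast\'erisque \textbf{291} (2004).

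\bibitem[Man05]{Man05} \bysame, \emph{On the cohomology of certain PEL-type Shimura varieties}, Duke Math. J. \textbf{129} (2005).

\bibitem[Oor01]{Oort01} F.~Oort, \emph{Newton polygon strata in the moduli space of abelian varieties}, Moduli of abelian varieties, Progr. Math. \textbf{195}, 2001.

\bibitem[Oor04]{Oort} \bysame, \emph{Foliations in moduli spaces of abelian varieties}, J. Amer. Math. Soc. \textbf{17} (2004).

\bibitem[PR24]{PR} G.~Pappas and M.~Rapoport, \emph{$p$-adic shtukas and the theory of global and local Shimura varieties}, Camb. J. Math. \textbf{12} (2024).

\bibitem[RR96]{RR} M.~Rapoport and M.~Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compositio Math. \textbf{103} (1996).

\bibitem[RZ96]{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. \textbf{141}, 1996.

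\bibitem[Ree89]{Rees} D.~Rees, \emph{Izumi's theorem}, Commutative algebra (Berkeley, 1987), MSRI Publ. \textbf{15}, 1989.

\bibitem[SW13]{SW} P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013).

\bibitem[SYZ21]{SYZ} X.~Shen, C.-F. Yu and C.~Zhang, \emph{EKOR strata for Shimura varieties with parahoric level structure}, Duke Math. J. \textbf{170} (2021).

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[SH06]{SH} I.~Swanson and C.~Huneke, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. \textbf{336}, 2006.

\bibitem[Tak22]{Tak} Y.~Takaya, \emph{Equidimensionality of affine Deligne--Lusztig varieties in mixed characteristic}, arXiv:2212.13499.

\end{thebibliography}
\end{document}
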